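\documentclass[twocolumn,secnumarabic,amssymb,nobibnotes,aps,prd,amsmath]{revtex4}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}
\title{Optimal thresholds for amplitude death induced by environment in complex networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A network of oscillators coupled uniformly to one damped environment reaches amplitude death at a direct coupling inversely proportional to the spectral gap of its Laplacian. We show that the same environment, coupled with node-dependent weights, can induce death below this threshold, and we find the largest possible reduction. For identical nodes of any dimension near a Hopf bifurcation, we derive a closed-form bound valid for every undirected network of $N$ nodes and construct a network that attains it. If the direct coupling acts as pure damping, the reduction factor is less than $3/2$, and this constant is best possible. A reduction then exists exactly when the two lowest non-zero eigenvalues satisfy $\sigma_2<\sigma_3<2\sigma_2$. With reactive coupling, the factor can be arbitrarily large. For Landau-Stuart networks, we prove that death below the uniform threshold can be reached from all initial conditions.
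\end{abstract}
\maketitle

\section{INTRODUCTION}
Many physical, chemical and biological systems consist of oscillating units that interact both through a network of links and through a shared medium. These interactions can stop the oscillations altogether by stabilizing a steady state that is unstable in each isolated unit. This phenomenon, amplitude death, is of interest wherever oscillations have to be regulated or removed \cite{Sax12,Zou21}. A basic question is how much coupling it requires.

Known routes to amplitude death include frequency mismatch \cite{Mir90}, delay \cite{Red98} and dynamic coupling \cite{Kon03}. For delay-coupled networks, the dependence on topology has been worked out through stability islands \cite{Hud16} and for directed graphs \cite{Sug22}. A particularly economical route uses a single over-damped environment variable together with diffusive coupling \cite{Res11}. Resmi, Ambika, Amritkar and Rangarajan \cite{Res12} applied it to networks. Replacing the Jacobian of a node by an effective scalar $\alpha$, they obtained the universal relation
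\begin{equation}
\epsilon_{dc}=-\alpha/\mu_2 \label{eq:old}
\end{equation}
between the critical direct coupling and the largest non-zero eigenvalue $\mu_2$ of the coupling matrix. Later work on this scheme has classified its steady states \cite{Gho14} and studied the revival of oscillations \cite{Maj16}.

In these studies all nodes couple to the environment equally. The environment then acts on the synchronous mode alone, and the other modes obey the master stability equation \cite{Pec98}. The theory of pinning control suggests that unequal coupling cannot help. By eigenvalue interlacing, one static feedback channel cannot raise the lowest eigenvalue of a Laplacian above $|\mu_2|$ \cite{Liu21}. On the other hand, heterogeneity often improves stability when the Jacobian is non-normal \cite{Mon26}. To our knowledge, it has not been determined whether one passive environment can go below Eq.~(\ref{eq:old}), or by how much.

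In this paper, we answer both questions for undirected networks near a Hopf bifurcation. The environment responds with a phase lag, which the scalar approximation discards and which invalidates the interlacing argument. We obtain three results. First, we find the exact maximum, over all networks of a given size and all weights, of the factor by which the threshold can be lowered [Eqs.~(\ref{eq:limit}) and (\ref{eq:bound})]. Second, for purely damping coupling and for reactive coupling of one sign, we determine exactly which networks allow a reduction. Third, we show for Landau-Stuart oscillators that a reduction is compatible with global stability. All results are derived analytically.

\section{Amplitude death via direct and weighted indirect coupling}
\label{sec:model}
We consider $N\ge2$ identical $m$-dimensional systems governed by
\begin{eqnarray}
\dot x_i&=&f(x_i)+\epsilon_d\,\beta\sum_jG_{ij}x_j+b_i\gamma w,\nonumber\\
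\dot w&=&-\kappa w-\gamma^T\sum_ib_ix_i. \label{eq:model}
\end{eqnarray}
The real matrix $\beta$ and the real vector $\gamma$ select the coupled components, and $\kappa>0$. The matrix $L=-G$ is the Laplacian of a connected undirected network with non-negative link weights. Its eigenvalues are $0=\sigma_1<\sigma_2\le\dots\le\sigma_N$, so that $\sigma_2=-\mu_2$. The corresponding real orthonormal eigenvectors are $v_k$.

The environment weights $b_i$ are arbitrary real numbers. The choice $b_i=\epsilon_e/\sqrt N$ gives the model of Ref.~\cite{Res12} after rescaling $w$. Since the same weights appear in both equations, the exchange terms conserve $\sum_i|x_i|^2+w^2$. Thus the environment is passive.

We measure $x_i$ from the fixed point of the node, so that $f(0)=0$. If this point is not the origin of the original variables, this amounts to a constant bias in the equation for $w$. By amplitude death we mean that all eigenvalues of the Jacobian of Eq.~(\ref{eq:model}) at the origin have negative real parts. Let $\epsilon_{dc}$ be the infimum of the values $\epsilon_d\ge0$ for which this can be achieved with equal weights. Let $\epsilon_{dc}^{\rm opt}$ be the infimum when all weights are allowed.

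We illustrate the difference with Landau-Stuart oscillators coupled through their first component,
\begin{eqnarray}
\dot z_i&=&(\alpha+i\omega-|z_i|^2)z_i-\epsilon_d\sum_jL_{ij}\re z_j+b_iw,\nonumber\\
\dot w&=&-\kappa w-\sum_ib_i\re z_i. \label{eq:LS}
\end{eqnarray}
As in Ref.~\cite{Res12}, we take $\alpha=1$, $\omega=2$ and $N=10$. We remove one link from the all-to-all network, which gives $\sigma_2=8$ and $\sigma_3=\dots=\sigma_{10}=10$. A mode $v_k$ orthogonal to $b$ has the characteristic polynomial $s^2+(\epsilon_d\sigma_k-2)s+5-\epsilon_d\sigma_k$. It is stable exactly for $2<\epsilon_d\sigma_k<5$. Hence equal weights require $\epsilon_d>1/4$, whatever $\epsilon_e$ and $\kappa$ may be.

Now take $b=\sqrt{c_1}\,v_1+\sqrt{c_2}\,v_2$. With $y=s-1$ and $q=8\epsilon_d$, the first two modes and the environment have the polynomial
\begin{multline}
(y+\kappa+1)(y^2+4)(y^2+qy+4)\\
+y\,[c_1(y^2+qy+4)+c_2(y^2+4)].
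\end{multline}
We equate it to $[y+4\nu-1/(4\nu)](y^2+2\nu y+5)^2$. In both polynomials, the coefficient of $y$ is four times that of $y^3$, minus $16$. The other four conditions determine the parameters as continuous functions of $\nu$ near $\nu=1$, where
\[
q=\tfrac{121}{64},\quad\kappa=\tfrac{311}{64},\quad c_1=\tfrac{1156}{121},\quad c_1+c_2=\tfrac{40641}{4096}>c_1.
\]
For $\nu$ slightly above $1$, all five roots have $\re s<0$, and the other modes satisfy $2<10\epsilon_d<5$. Amplitude death therefore occurs at couplings arbitrarily close to $121/512$, which is less than $1/4$.

\section{Linear stability analysis}
\label{sec:lin}
Let $f$ depend smoothly on a parameter $\alpha$, and let $J=f'(0)$ have simple eigenvalues $\alpha\pm i\omega_\alpha$, with $\omega_0=\omega>0$. At $\alpha=0$, the other eigenvalues of $J$ are assumed to have negative real parts. Let $\ell^T$ and $r$ be left and right eigenvectors for $i\omega$ at $\alpha=0$, with $\ell^Tr=1$. We define
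\[
\chi=\ell^T\beta r,\quad\chi_e=(\ell^T\gamma)(\gamma^Tr),\quad\zeta=\frac{\chi_e}{\chi(\kappa+i\omega)}.
\]
We assume $\re\chi>0$ and $\re(\chi\zeta)>0$. These conditions say that each coupling, when weak, damps the modes on which it acts. We study the limit $\alpha\to0^+$ with the network and $\kappa$ fixed.

Expanding the deviations in the $v_k$ and eliminating them in favor of $w$, we obtain the characteristic polynomial
\begin{equation}
\Big[s+\kappa+\sum_k(v_k^Tb)^2T_k(s)\Big]\prod_k\det(s-J+\epsilon_d\sigma_k\beta), \label{eq:char}
\end{equation}
where $T_k(s)=\gamma^T(s-J+\epsilon_d\sigma_k\beta)^{-1}\gamma$. Put
\[
\epsilon_d=\alpha\epsilon,\quad b=\sqrt\alpha\,\tilde b,\quad s=i\omega_\alpha+\alpha u,
\]
with $\epsilon$ bounded. Near $i\omega$, the $k$th determinant has a single zero, at $u=u_k+O(\alpha)$, where $u_k=1-\epsilon\chi\sigma_k$. There $T_k$ is the sum of a simple pole, with residue $\chi_e+O(\alpha)$ in $s$, and a bounded analytic function. Hence, on bounded sets of $u$, the eigenvalues are the zeros of an analytic function
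\begin{multline}
D(u)=(\kappa+i\omega)\prod_k(u-u_k)\\
+\chi_e\sum_k(v_k^T\tilde b)^2\prod_{l\ne k}(u-u_l)+O\big(\alpha(1+|\tilde b|^2)\big). \label{eq:D}
\end{multline}
The error estimate is uniform in $\tilde b$. For $\epsilon>0$, the zeros of the explicit part are $u=1-\epsilon\chi\lambda$, where $\lambda$ is an eigenvalue of $L+\zeta\tilde b\tilde b^T/\epsilon$.

The node and the environment now enter through two angles,
\begin{equation}
\theta=|\arg\zeta|,\qquad\varphi=\frac\pi2\pm\arg\chi, \label{eq:angles}
\end{equation}
where the upper sign applies if $\arg\zeta\le0$. Our assumptions give $0\le\theta<\varphi<\pi$. The angle $\theta$ is the phase of the environment relative to the direct coupling. The direct coupling acts as pure damping when $\varphi=\pi/2$, and has a reactive part otherwise. We set $\hat b=(|\zeta|/\epsilon)^{1/2}\tilde b$ and
\[
A=L+e^{i\theta}\hat b\hat b^T,\qquad R(\lambda)=\re\lambda-\cot\varphi\;\im\lambda.
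\]
Taking complex conjugates if necessary, we find that all the above zeros have $\re u<0$ exactly when
\begin{equation}
R(\lambda_j)>1/(\epsilon\,\re\chi) \label{eq:stab}
\end{equation}
for all eigenvalues $\lambda_j$ of $A$. We therefore define the effective gap
\begin{equation}
\Lambda=\sup_{\hat b\in\mathbb R^N}\ \min_jR(\lambda_j). \label{eq:Lambda}
\end{equation}
With equal weights, the eigenvalues are $\sigma_2,\dots,\sigma_N$ and $e^{i\theta}|\hat b|^2$. Since $R(e^{i\theta})>0$, the best value in that case is $\sigma_2$. In particular, $\Lambda\ge\sigma_2$.

Suppose that $\epsilon>1/(\Lambda\,\re\chi)$, and fix weights satisfying Eq.~(\ref{eq:stab}). By Rouch\'e's theorem, the $N$ eigenvalues near $i\omega$, and hence their conjugates, are stable for small $\alpha$. The remaining eigenvalues tend to $-\kappa$ or to stable eigenvalues of the node. So amplitude death occurs.

For the converse, we must allow weights of any size. Consider a sequence of stable systems with $\alpha\to0$ and $\epsilon_d/\alpha\to\epsilon<\infty$. Passing to a subsequence, either $\tilde b$ converges, or $|\tilde b|\to\infty$ and $\tilde b/|\tilde b|$ converges to a unit vector $e$. In the first case, $D$ tends to the explicit part of Eq.~(\ref{eq:D}). In the second case,
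\[
D/|\tilde b|^2\to\chi_e\sum_k(v_k^Te)^2\prod_{l\ne k}(u-u_l).
\]
By Hurwitz's theorem, neither limit can have a zero with $\re u>0$. This excludes $\epsilon=0$, for which $u=1$ is a zero of both.

In the first case, it follows that $\Lambda\ge1/(\epsilon\,\re\chi)$. In the second, the polynomial $\sum_k(v_k^Te)^2\prod_{l\ne k}(\sigma_l-\lambda)$ is non-negative at $\lambda=0$ and non-positive at $\lambda=\sigma_2$. It has a zero in $[0,\sigma_2]$, so $\Lambda\ge\sigma_2\ge1/(\epsilon\,\re\chi)$. The same reasoning applies with the weights restricted to be equal. We have proved that
\begin{equation}
\lim_{\alpha\to0^+}\frac{\epsilon_{dc}}{\alpha}=\frac1{\sigma_2\,\re\chi},\qquad
\lim_{\alpha\to0^+}\frac{\epsilon_{dc}^{\rm opt}}{\alpha}=\frac1{\Lambda\,\re\chi}. \label{eq:limit}
\end{equation}
The first relation is Eq.~(\ref{eq:old}) with its effective constant identified. The ratio $\Lambda/\sigma_2$ is the factor by which the threshold can be lowered. If $\theta=0$, interlacing gives $\Lambda=\sigma_2$. From now on we take $\theta>0$ and $\hat b\ne0$, and write $c_k=(v_k^T\hat b)^2$.

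To find $\Lambda$, we use the phase of the characteristic polynomial, as in the proof of the Hermite-Biehler theorem. This is a standard tool for non-Hermitian perturbations of rank one \cite{Arl06,Koz23}, and Eq.~(\ref{eq:phase}) below appears for $\theta=\pi/2$ in Ref.~\cite{Koz23}. We include its derivation.

A unit eigenvector $v$ of $A$ gives $\im\lambda=|\hat b^Tv|^2\sin\theta\ge0$. If $\lambda$ is real, then $v$ is orthogonal to $\hat b$ and is an eigenvector of $L$. Let $t_0$ be the smallest real eigenvalue of $A$, or $\infty$ if there is none. For real $t<t_0$, define
\[
\Phi(t)=\sum_j\arg(\lambda_j-t),
\]
with each argument in $[0,\pi)$. Then $\Phi(-\infty)=0$. Since $\im\mathrm{tr}A>0$,
\begin{equation}
\Phi'(t)=\sum_j\frac{\im\lambda_j}{|\lambda_j-t|^2}>0. \label{eq:dPhi}
\end{equation}
With $p(t)=\det(L-t)$, we have
\begin{equation}
P(t)\equiv\det(A-t)=p(t)+e^{i\theta}\sum_kc_k\prod_{l\ne k}(\sigma_l-t). \label{eq:P}
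\end{equation}
The imaginary part of $e^{-i\theta}P$ gives $p\sin\theta=|P|\sin(\theta-\Phi)$. Hence the eigenvalues of $L$ below $t_0$ are simple, and they are exactly the solutions of
\begin{equation}
\Phi(\sigma_k)=\theta+(k-1)\pi. \label{eq:phase}
\end{equation}

Now suppose that $R(\lambda_j)\ge\rho>\sigma_2$ for all $j$. Then $t_0\ge\rho$. By Eq.~(\ref{eq:phase}), the angles $a_j=\arg\lambda_j$ and $a_j'=\arg(\lambda_j-\sigma_2)$ satisfy
\begin{equation}
\sum_ja_j=\theta,\qquad\sum_ja_j'=\theta+\pi. \label{eq:sums}
\end{equation}
For a non-real eigenvalue,
\[
\cot\arg(\lambda_j-t)=\cot\varphi+\frac{R(\lambda_j)-t}{\im\lambda_j}.
\]
Comparing $t=0$ with $t=\sigma_2$, and putting $\tau=1-\sigma_2/\rho$, we get
\[
\cot a_j'-\cot\varphi\ge\tau(\cot a_j-\cot\varphi).
\]
Thus $a_j'\le h(a_j)$, where $h$ is the increasing map of $[0,\pi]$ onto itself defined by
\begin{equation}
\cot h(a)=\tau\cot a+(1-\tau)\cot\varphi. \label{eq:h}
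\end{equation}
This inequality also holds for real eigenvalues, for which $a_j=a_j'=0$.

We next maximize $\sum_jh(a_j)$ subject to $a_j\ge0$ and $\sum_ja_j=\theta$. Differentiating Eq.~(\ref{eq:h}) gives
\begin{equation}
\frac{\tau}{h'(a)}=\sin^2a+[\tau\cos a+(1-\tau)\cot\varphi\sin a]^2. \label{eq:dh}
\end{equation}
The right side has the form $B_0+B_1\cos2(a-a_*)$. Here $B_1\ne0$, because $h'(0)=1/\tau$ while the mean of $h'$ on $[0,\pi]$ is $1$. At a maximum, all positive $a_j$ have the same value of $h'$, so they take at most two values.

Suppose they take two, $a$ and $\tilde a$. Then $a+\tilde a\equiv2a_*$ modulo $\pi$, and we can label them so that $h''(\tilde a)=-h''(a)=K>0$. There are three cases.

(i) If $\tilde a$ occurs at least twice, moving two copies apart increases the sum.

(ii) If $a$ occurs $n\ge2$ times, we lower each copy by $\delta$ and raise $\tilde a$ by $n\delta$. The first derivative in $\delta$ vanishes and the second is $K(n^2-n)>0$, so the sum again increases.

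(iii) If each occurs once, then $h(a+\delta)+h(\tilde a-\delta)$ is independent of $\delta$, by the symmetry of $h'$. Both angles can be replaced by their mean.

The maximum therefore equals $nh(\theta/n)$ for some $n\le N$. Equation~(\ref{eq:sums}) now gives $(\theta+\pi)/n\le h(\theta/n)$, which requires $n\ge2$. Taking cotangents and using Eq.~(\ref{eq:h}), we find
\[
\frac\rho{\sigma_2}\le\frac{\cot(\theta/n)-\cot\varphi}{\cot(\theta/n)-\cot[(\theta+\pi)/n]}.
\]
The right side equals
\begin{equation}
g_n=\frac{\sin(\varphi-\theta/n)\,\sin[(\theta+\pi)/n]}{\sin\varphi\,\sin(\pi/n)}. \label{eq:gn}
\end{equation}
This proves our main relation. For every connected undirected network of $N$ nodes,
\begin{equation}
1\le\frac\Lambda{\sigma_2}\le\Gamma_N\equiv\max\{1,g_2,\dots,g_N\}. \label{eq:bound}
\end{equation}

The upper bound is attained. If $\Gamma_N=1$, there is nothing to prove. Otherwise, choose $n$ with $g_n=\Gamma_N$ and let $\lambda_0=e^{i\theta/n}$. For $k=1,\dots,n$, put
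\begin{eqnarray}
\sigma_k&=&\frac{\sin[(k-1)\pi/n]}{\sin\{[\theta+(k-1)\pi]/n\}},\nonumber\\
c_k&=&\frac{|\lambda_0-\sigma_k|^n}{\prod_{l\le n,\,l\ne k}|\sigma_l-\sigma_k|}. \label{eq:ext}
\end{eqnarray}
These $\sigma_k$ are the points where $\arg(\lambda_0-\sigma_k)=[\theta+(k-1)\pi]/n$, so they increase from $\sigma_1=0$. On these $n$ modes, Eq.~(\ref{eq:P}) gives
\[
P(\sigma_k)=(-1)^{k-1}e^{i\theta}|\lambda_0-\sigma_k|^n=(\lambda_0-\sigma_k)^n.
\]
The leading coefficients also agree, so $P(t)=(\lambda_0-t)^n$. Direct substitution shows that $R(\lambda_0)=g_n\sigma_2$. For $k>n$, we take $c_k=0$ and any increasing values $\sigma_k\ge\max\{\sigma_n,R(\lambda_0)\}$. Then $\min_jR(\lambda_j)=\Gamma_N\sigma_2$. The optimum is an $n$-fold eigenvalue, a feature known from other problems of optimal stability \cite{Fre99,Nis06}.

Any such spectrum belongs to a weighted network \cite{For18}. To see this, let $\Pi_k$ be the Laplacian of the all-to-all network on the first $N-k+2$ nodes, divided by $N-k+2$. These matrices are nested orthogonal projections. Hence $L=\sum_{k\ge2}(\sigma_k-\sigma_{k-1})\Pi_k$ has the required eigenvalues. It is connected and has non-negative link weights.

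Larger unweighted networks come arbitrarily close to the same ratio. We multiply the link weights by a large number and round them to integers $m_{ij}$. We then replace each node by an all-to-all cluster of $M$ nodes, and join clusters $i$ and $j$ by an $m_{ij}$-regular bipartite graph. On vectors that are constant on clusters, the Laplacian is that of the weights $m_{ij}$. On the orthogonal complement, its eigenvalues are at least $M$. Taking $M$ large and $\hat b$ constant on clusters, the claim follows from the continuity of eigenvalues.

The bound is simplest for $\varphi\le\pi/2$. Then $a_j\le\theta<\pi/2$, and Eq.~(\ref{eq:dh}) gives $h(a_j)\le a_j/\tau$. The same argument applies to any $\sigma_k<\rho$, with $\tau=1-\sigma_k/\rho$, and yields $\theta+(k-1)\pi\le\theta/\tau$. Therefore
\begin{equation}
\Lambda\le\Big[1+\frac{\theta}{(k-1)\pi}\Big]\sigma_k,\qquad2\le k\le N. \label{eq:allk}
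\end{equation}
In particular,
\begin{equation}
\Lambda/\sigma_2\le1+\theta/\pi<3/2\qquad(\varphi\le\pi/2). \label{eq:32}
\end{equation}
Since $g_n\to1+\theta/\pi$ as $n\to\infty$, the first inequality is best possible over all networks. For $\varphi=\pi/2$, the angle $\theta$ can approach $\pi/2$, so the constant $3/2$ is best possible too.

It remains to decide when $\Lambda>\sigma_2$ on a given network. By Eq.~(\ref{eq:phase}), $\sigma_2$ must be simple. For $\varphi\le\pi/2$ there is a further restriction. If all $R(\lambda_j)>\sigma_2$, then all $\re\lambda_j>\sigma_2$. Suppose that $L$ has no eigenvalue in $(\sigma_2,2\sigma_2)$, so that $t_0\ge2\sigma_2$. Equation~(\ref{eq:dPhi}) gives
\[
\Phi'(\sigma_2+t)>\Phi'(\sigma_2-t),\qquad0<t<\sigma_2.
\]
As $\Phi$ rises by $\pi$ on $(0,\sigma_2)$, it rises by more than $\pi$ on $(\sigma_2,2\sigma_2)$. It then takes the value $\theta+2\pi$ in this interval, which produces an eigenvalue of $L$ there. This contradiction shows that $\sigma_3<2\sigma_2$ is necessary.

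For sufficiency, let $\varphi\ge\pi/2$ and $N\ge3$, and put $d=\sigma_2$ and $d'=\sigma_3-\sigma_2>0$. If $\varphi=\pi/2$, we also assume $d'<d$. We first couple only the modes $1$ and $3$, with
\[
c_1+c_3=C,\qquad c_1d'-c_3d=dd'(\cos\theta-\eta).
\]
For bounded $\eta$ and large $C$, both $c_1$ and $c_3$ are positive. In the variable $y=\lambda-\sigma_2$, the polynomial of these two modes is
\[
P_0(y)=(y+d)(y-d')+e^{i\theta}[dd'(\cos\theta-\eta)-Cy].
\]
At $\eta=0$, its roots have sum $Ce^{i\theta}+d'-d$ and product $i\,dd'e^{i\theta}\sin\theta$. One root is $y_1=Ce^{i\theta}+d'-d+O(1/C)$. Dividing the product by $y_1$, we obtain for the other root
\begin{eqnarray}
\im y_2&=&dd'\sin\theta/C+O(C^{-2}),\nonumber\\
\re y_2&=&dd'(d-d')\sin^2\theta/C^2+O(C^{-3}).
\end{eqnarray}
Thus $R(y_1)$ and $R(y_2)$ are positive for large $C$. We fix such a $C$, and then a small $\eta>0$ that preserves both signs.

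Finally, we couple mode $2$ with a small $c_2>0$. The polynomial becomes $-yP_0(y)+e^{i\theta}c_2(y+d)(y-d')$. Its third root is
\begin{equation}
y_3=c_2\,\frac{\eta+i\sin\theta}{\eta^2+\sin^2\theta}+O(c_2^2),
\end{equation}
so $R(y_3)>0$. The uncoupled modes have $\sigma_k\ge\sigma_3$. Hence $\Lambda>\sigma_2$.

For $\theta>0$ and $N\ge3$, we have established the following conditions.\\
(1) If $\varphi=\pi/2$, then $\Lambda>\sigma_2$ if and only if
\begin{equation}
\sigma_2<\sigma_3<2\sigma_2. \label{eq:crit}
\end{equation}
(2) If $\varphi>\pi/2$, then $\Lambda>\sigma_2$ if and only if $\sigma_2<\sigma_3$.\\
(3) If $\varphi<\pi/2$, Eq.~(\ref{eq:crit}) is necessary for $\Lambda>\sigma_2$.

In the last construction, the eigenvectors of $A$ can be made as close to orthonormal as we wish. At $c_2=0$, the block of modes $1$ and $3$, divided by $C$, tends to $e^{i\theta}$ times an orthogonal projection of rank one. Its eigenvectors therefore become orthogonal as $C\to\infty$. For fixed $C$, the eigenvalues on the first three modes are distinct, so their eigenvectors change little for small $c_2$. We use this fact below.

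\section{Analysis of specific systems}
We first evaluate the angles. For $\beta=I$, we have $\chi=1$ and $\varphi=\pi/2$ in any dimension. For planar nodes with $\gamma=(1,0)^T$ and $\beta=\gamma\gamma^T$, both $\chi$ and $\chi_e$ equal the residue of $(s-J_{22})/(s^2+\omega^2)$ at $s=i\omega$. This gives
\begin{equation}
\theta=\arctan\frac\omega\kappa,\qquad\varphi=\frac\pi2+\arctan\frac{J_{22}}\omega, \label{eq:planar}
\end{equation}
where $J_{22}$ is evaluated at $\alpha=0$. Our assumptions hold when $\kappa+J_{22}>0$. Landau-Stuart oscillators have $J_{22}=0$. For a slow environment, $\kappa/\omega\to0$, their $g_n$ tends to $1/2+\cos(\pi/n)$. Ten nodes thus already allow a factor of about $1.45$.

Next we consider the standard topologies. Rings, all-to-all networks, stars with $N\ge4$ and square lattices have a repeated $\sigma_2$. Equal weights are then optimal for all values of the angles. A chain has $\sigma_3/\sigma_2=4\cos^2(\pi/2N)\ge3$, so equal weights are optimal when $\varphi\le\pi/2$.

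On the other hand, Eq.~(\ref{eq:crit}) holds for the all-to-all network with one link removed when $N\ge5$. It also holds for open $n_1\times n_2$ lattices with $n_2<n_1\le\sqrt2\,n_2$, where
\[
\sigma_3/\sigma_2=\sin^2(\pi/2n_2)/\sin^2(\pi/2n_1)<2.
\]
For $\varphi\le\pi/2$, Eq.~(\ref{eq:allk}) shows that the reduction is small whenever many eigenvalues lie close to $\sigma_2$.

Much larger reductions occur for $\varphi>\pi/2$. The two lowest eigenvalues of any network are a multiple of those in Eq.~(\ref{eq:ext}) with $n=2$. Using those weights, suitably scaled, we get
\begin{equation}
\Lambda\ge\min\{g_2\sigma_2,\sigma_3\},\qquad g_2=\frac12+\frac{\sin(\varphi-\theta)}{2\sin\varphi}.
\end{equation}
As an example, take the Brusselator $\dot X=a-(B+1)X+X^2Y$, $\dot Y=BX-X^2Y$, coupled through $Y$. At the Hopf point $B=1+a^2$, the frequency is $a$ and the diagonal Jacobian entry of the uncoupled variable is $a^2$. For $\kappa=1$, Eq.~(\ref{eq:planar}) gives $g_2=(1+\sqrt{1+a^2})/2$. With $a=7$, the threshold of a chain is lowered by a factor of at least $4\cos^2(\pi/2N)$, which tends to $4$ for long chains.

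The factor is in fact unbounded on every network with a simple spectrum, including every chain. If all $c_k>0$, then $A$ has no real eigenvalue. Hence all $R(\lambda_j)\to\infty$ as $\varphi\to\pi$ at fixed $\theta$. For the Brusselator, this is the limit $\kappa=a\to\infty$, taken after $\alpha\to0$.

So far we have considered only small deviations. We now show that for Eq.~(\ref{eq:LS}), on every network satisfying Eq.~(\ref{eq:crit}), there is a coupling below the uniform threshold at which suitable weights make the origin globally attracting. This holds for any fixed $\kappa,\omega>0$ and all sufficiently small $\alpha$. After rescaling, this is the case $\alpha=1$ with $\omega$ and $\kappa$ large in a fixed ratio.

We take $\hat b$ from the last construction of Sec.~\ref{sec:lin}, and choose $\rho$ with $\sigma_2<\rho<\min_j\re\lambda_j$. Let $S$ be a matrix of unit eigenvectors of the conjugate matrix $\bar A$, and let $H=(SS^\dagger)^{-1}$. As noted above, we can arrange that $\|H-I\|\le N^{-1/4}$. We set
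\[
\epsilon_d=2\alpha/\rho,\qquad b=(\epsilon_d|\kappa+i\omega|)^{1/2}\,\hat b.
\]
With equal weights the origin would be unstable at this coupling, because the Jacobian of mode $2$ would have trace $2\alpha-\epsilon_d\sigma_2>0$.

Let $E=\|z\|^2+w^2$. The exchange terms cancel in $\dot E$, so for $\alpha\le\kappa$,
\[
\tfrac12\dot E\le\alpha\|z\|^2-\|z\|^4/N-\kappa w^2\le N\alpha^2-\alpha E.
\]
Every trajectory therefore enters the ball $E\le2N\alpha$ and stays there. We introduce
\[
W=w+\re\frac{b^Tz}{\kappa+i\omega},\qquad
Z=z+\frac{bW}{\kappa+i\omega}-\frac{\alpha A\bar z}{2i\omega\rho}.
\]
This linear transformation differs from the identity by $O(\sqrt\alpha)$. Write $\mathcal N(z)_i=|z_i|^2z_i$. In terms of $W$, the equation for $z$ is exactly
\[
\dot z=(i\omega+\alpha-\alpha\bar A/\rho)z-\alpha A\bar z/\rho+bW-\mathcal N(z).
\]
The change to $Z$ removes the terms in $\bar z$ and $W$ to leading order. Inside the ball, $\mathcal N(z)=O(\alpha\sqrt E)$, and we obtain
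\begin{eqnarray}
\dot Z&=&(i\omega+\alpha-\alpha\bar A/\rho)Z-\mathcal N(Z)+O(\alpha^{3/2}\sqrt E),\nonumber\\
\dot W&=&[-\kappa+O(\alpha)]W+O(\alpha^{3/2}\sqrt E).
\end{eqnarray}

Consider $V=Z^\dagger HZ+W^2$, which is comparable to $E$ uniformly for small $\alpha$. In the coordinates $S^{-1}Z$, the linear part is diagonal, with real parts $\alpha(1-\re\lambda_j/\rho)<0$. For the cubic term, the inequalities $\|Z\|_2\le N^{1/4}\|Z\|_4$ and $\|Z\|_6\le\|Z\|_4$ give
\[
\re Z^\dagger H\mathcal N(Z)\ge\|Z\|_4^4-\|H-I\|\,\|Z\|_2\|Z\|_6^3\ge0.
\]
Hence $\dot V\le[-\delta\alpha+O(\alpha^{3/2})]V$, with $\delta>0$ independent of $\alpha$. For small $\alpha$, every trajectory converges to the origin.

\section{Discussion}
We have shown that the relation between the critical coupling and the spectral gap depends on the environment being coupled uniformly. With unequal weights, the gap $\sigma_2$ is replaced by $\Lambda$, and $\Gamma_N$ is the exact maximum of their ratio over networks of $N$ nodes. The improvement needs no additional variable and no active feedback. It arises because an environment with a phase lag mixes the network modes, so that the least stable mode shares the damping of more stable ones. For purely damping coupling, the threshold can approach, but never reach, two thirds of its uniform value. For reactive coupling with $\varphi>\pi/2$, no bound holds uniformly in the node dynamics.

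The sharp bounds concern undirected networks in the limit $\alpha\to0$. The example of Sec.~\ref{sec:model} shows that the reduction persists at finite $\alpha$, but we have not found the optimal constant there. We have also not obtained $\Lambda$ in closed form for every network, a necessary and sufficient condition for a reduction when $\varphi<\pi/2$, or the largest reduction compatible with global stability. These questions remain open, as do the corresponding limits for directed networks and for several environments.

\end{document}
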